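# Exact exponents for monotone Boolean pattern detection at every depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Komarath and Narayanan proved that monotone arithmetic formulas of product depth Δ for the coloured isomorphism polynomial of a graph H have size $\Theta(n^{\lambda_\Delta(H)})$. We show that $\lambda_\Delta(H)$ is also the exact exponent in the stronger model of monotone Boolean formulas of AND-depth Δ, which only have to detect a copy of H. Our lower bound contains theirs as a special case. It also applies to growing patterns and to formulas that detect only a fraction of the copies. For unrestricted fan-in it loses a polylogarithmic factor, and we prove that such a loss is necessary. At unbounded depth we remove the loss: the monotone Boolean formula size is $\Theta(n^{\mathrm{td}(H)})$. We also determine the exponent for monotone Boolean circuits at each AND-depth.

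## 1. Introduction

### 1.1 Definitions

Throughout, $H=(V,E)$ is a connected graph with $k\ge3$ vertices, maximum degree $d$ and treedepth $\mathrm{td}(H)$, and $\Delta\ge1$ is an integer. A vertex is *pendant* if it has degree one.

A *host graph* has vertex set $V\times[n]$. It is described by variables $X_{(u,i),(v,j)}$ for $uv\in E$ and $i,j\in[n]$. Each $x\in[n]^V$ gives a copy $H_x$ of $H$, with edges $(u,x_u)(v,x_v)$. Define

$$
\mathsf{ColIso}_{H,n}=\sum_x\prod_{uv\in E}X_{(u,x_u),(v,x_v)},\qquad
\mathsf{SUB}_{H,n}=\bigvee_x\bigwedge_{uv\in E}X_{(u,x_u),(v,x_v)}.
$$

A *baggy elimination tree* [1] is a rooted tree whose nonempty bags partition $V$, such that the ends of every edge lie in equal or ancestor-related bags. Its *cost* is the largest total bag size on a root-to-leaf path. Its *BET-depth* is the largest number of nodes on such a path, not counting a leaf whose bag contains only pendant vertices. The least cost at BET-depth at most Δ is $\lambda_\Delta(H)$. It equals $\mathrm{td}(H)$ when $\Delta\ge\mathrm{td}(H)$.

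Monotone Boolean formulas and circuits have ∧ and ∨ gates of unbounded fan-in, and variables as inputs. We use the following terms.

- The *size* $L$ of a formula is its number of leaves.
- The *∧-depth* is the largest number of ∧ gates on a path.
- The *formal degree* $D_g$ is 1 at an input, the maximum over the children at an ∨ gate, and their sum at an ∧ gate. Its value at the output is $D$. In a formula, $D\le L$.
- A formula or circuit is *sound* if it rejects every host graph that contains no $H_x$.
- Its *detection rate* δ is the fraction of $x$ for which it accepts $H_x$.

Computing $\mathsf{SUB}_{H,n}$ is the same as being sound with $\delta=1$.

### 1.2 Previous results

**Arithmetic models.** For fixed $H$, Komarath, Pandey and Rahul [2] showed that the monotone arithmetic formula size of $\mathsf{ColIso}_{H,n}$ is $\Theta(n^{\mathrm{td}(H)})$. Bhargav, Chen, Curticapean and Dwivedi [3] characterised monotone arithmetic circuits of bounded product depth. The main theorem of Komarath and Narayanan [1] is the bound $\Theta(n^{\lambda_\Delta(H)})$ for formulas of product depth Δ. Later work treats bounded-width branching programs [4] and symmetric circuits [5], again in algebraic models.

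The proofs in [1–3] use the fact that every parse tree produces exactly one copy of $H$. Boolean formulas need not behave this way, because they can use idempotence and absorption.

**Boolean models.** The best bound for general patterns that I know to be stated in the literature is $n^{\tilde\Omega(\mathrm{td}(H)^{1/3})}$, due to Kush and Rossman [6]. The folklore upper bound is $O(n^{\mathrm{td}(H)})$. For fixed cliques, Alon and Boppana [7] proved the monotone circuit bound $\Omega((n/\log n)^k)$.

For paths with $m\le\log\log n$ edges, Rossman [8] obtained $n^{\Omega(\Delta m^{1/(2\Delta)})}$ for monotone formulas of ∧-depth Δ. He obtained $n^{\Omega(\Delta m^{1/\Delta})}$ when the ∧-fan-in is at most $n^{1/m}$. Chen, Oliveira, Servedio and Tan [9] proved $n^{\Omega(m^{1/h}/h)}$ for circuits of total depth $h$ and $m\le n^{1/5}$. The papers [6, 8, 9] also cover non-monotone models or restricted inputs, which we do not address.

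General lifting theorems [10–13] give another route to monotone lower bounds. A bound of the form $n^{\Omega(\mathrm{td}(H))}$ is within their reach, and I do not count that weaker statement as new.

### 1.3 New results

**Theorem 1 (every depth).** Every sound monotone Boolean formula of ∧-depth at most Δ, formal degree $D$ and detection rate δ has size

$$
L\ \ge\ \frac{\delta}{3}\Big(\frac nR\Big)^{\lambda_\Delta(H)},\qquad R=16\cdot2^dk^2(\Delta+1)(\Delta+\ln D).
$$

Since $D\le L$, for fixed $H$ and Δ the optimal size for $\mathsf{SUB}_{H,n}$ lies between $\Omega((n/\log n)^{\lambda_\Delta(H)})$ and $O(n^{\lambda_\Delta(H)})$. The case $\delta=1$, $D\le|E|$ gives the lower bound of [1] with no logarithmic loss (Corollary 8).

**Theorem 2 (unbounded depth, no loss).** There is $c_H>0$ such that every sound monotone Boolean formula with detection rate δ has size at least $c_H\,\delta\,n^{\mathrm{td}(H)}$. Hence the monotone formula size of $\mathsf{SUB}_{H,n}$ is $\Theta(n^{\mathrm{td}(H)})$.

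**Theorem 3 (logarithms are necessary at bounded depth).** Fix $t\ge3$ and let $H$ be the cycle on $t^2+1$ vertices. Then $\lambda_2(H)=2t$, but $\mathsf{SUB}_{H,n}$ has monotone formulas of ∧-depth 2 and size $O(n^{2t}/(\log n)^{t-2})$.

For circuits, let $H^\circ$ be $H$ with its pendant vertices deleted. Let $w_\Delta(H)$ be the least possible maximum bag size in a rooted tree decomposition of $H^\circ$ with at most Δ nodes on every root-to-leaf path. This is one more than the pruned Δ-treewidth of [3]. When $w_\Delta(H)\ge2$, that paper gives monotone circuits of product depth Δ and size $O(n^{w_\Delta(H)})$.

**Theorem 4 (circuits).** For fixed $H$ and Δ, every sound monotone Boolean circuit of ∧-depth at most Δ, formal degree $D$ and detection rate δ has $\Omega(\delta(n/\log 2D)^{w_\Delta(H)})$ ∧ gates.

A circuit with $S$ wires has $D\le S^\Delta$. So computing $\mathsf{SUB}_{H,n}$ requires $\Omega((n/\log n)^{w_\Delta(H)})$ wires.

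Theorem 1 also gives the tight bound $n^{\Theta(\Delta m^{1/\Delta})}$ for paths with $m\le n^{1/4}$ edges and $\Delta\le\log_2m$, with no fan-in restriction (Corollary 9). The exact polylogarithmic factor at bounded depth is not determined here.

**Sources of ideas.** The negative inputs and the top-down argument follow index-gadget lifting [10–13]. Lemma 6 combines spread families [14], the reduction to a constant label pattern from [12], and Janson's argument [15]. Theorem 1 uses Tseitin's parity constraints with the usual cops-and-robber adversary.

Theorem 2 combines the Karchmer–Wigderson partition with an orthogonality count in the spirit of Potechin [16]. Its main new ingredient is a Nullstellensatz design (in the sense of Buss [17]) of degree $\mathrm{td}(H)-1$ on every graph $H$. We build it with acyclic carriers, a tool used similarly in distributed computing [18].

## 2. Preliminaries

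An edge *touches* $C\subseteq V$ if it has an end in $C$. For nonempty connected $C$, set $\Lambda_0(C)=1$ if $C$ is a single pendant vertex of $H$, and $\Lambda_0(C)=\infty$ otherwise. For $j\ge1$ set

$$
\Lambda_j(C)=\min_{B\subseteq C}\Big(|B|+\max_{C'}\Lambda_{j-1}(C')\Big).\tag{1}
$$

Here $C'$ ranges over the components of $H[C\setminus B]$, and an empty maximum is 0.

**Lemma 5.** We have $\Lambda_\Delta(V)=\lambda_\Delta(H)$. Moreover, $\mathsf{SUB}_{H,n}$ has a monotone formula of ∧-depth at most Δ and size at most $|E|\,n^{\lambda_\Delta(H)}$.

*Proof.* Unroll (1), making each nonempty $B$ a bag and each pendant vertex left at level 0 a leaf. This gives a baggy elimination tree of BET-depth at most Δ and cost $\Lambda_\Delta(V)$.

Conversely, take a tree of BET-depth at most Δ, with its root at depth 1. Each connected $C$ has a unique highest node whose bag meets it, and $C$ lies in the subtree of that node. We claim that if this node has depth at least $\Delta-j+1$, then $\Lambda_j(C)$ is at most the cost of its subtree. For $j=0$, the node is a leaf containing only pendant vertices, so $C$ is a single pendant vertex. For $j\ge1$, take $B$ to be the part of $C$ in that node's bag and use induction. The case $C=V$, $j=\Delta$ proves the equality.

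The formula is that of [1]. Given values for the neighbours of $C$, take an ∨ over all assignments to an optimal $B$. Below it, take the ∧ of the recursive formulas for the sets $C'$ and the variables of the edges that touch $B$ but not $C\setminus B$. At level 0, use an ∨ of $n$ variables. Each edge touching $C$ accounts for at most $n^{\Lambda_j(C)}$ leaves. ∎

**Negative inputs.** A *constraint system* on $H$ consists of a finite nonempty alphabet $\Sigma_v$ for each vertex, and a set of *compatible* pairs in $\Sigma_u\times\Sigma_v$ for each edge $uv$. Write $\Sigma_Q=\prod_{v\in Q}\Sigma_v$. A labelling $z$ *violates* $uv$ if $(z_u,z_v)$ is not compatible. The system is *unsatisfiable* if every $z\in\Sigma_V$ violates some edge.

Let $y$ give each host vertex $(v,i)$ an independent uniform label $y_v(i)\in\Sigma_v$. Let $G_y$ be the host graph whose edges are the compatibly labelled pairs. If the system is unsatisfiable, then $G_y$ contains no $H_x$, so every sound formula or circuit rejects it. For a gate $g$, we write "$g=0$" for the event that $g$ rejects $G_y$.

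A *partial assignment* is a map $a:Q\to[n]$ with $Q\subseteq V$. We write $|a|=|Q|$ and $y(a)=(y_v(a_v))_{v\in Q}$. The symbol ⊇ denotes extension of assignments or of labellings.

## 3. A covering lemma

**Lemma 6.** Suppose all alphabets have size at most $q$. Let $a$ have domain $Q$, let $\zeta\in\Sigma_Q$, and let $\mathcal E$ be an event with

$$p:=\Pr[\mathcal E\mid y(a)=\zeta]\ge\exp(-s),\qquad s\ge1.$$

Put $r=16qks$. There is a family $\mathcal B$ of nonempty partial assignments, with domains in $U=V\setminus Q$, such that:

1. If $x\in[n]^V$ extends $a$ but no member of $\mathcal B$, then $\Pr[\mathcal E\mid y(x)=z]\ge p/2$ for every $z\in\Sigma_V$ extending ζ.
2. For every $R\ge kr$, we have $\sum_{b\in\mathcal B}R^{-|b|}\le 2kr/R$.

*Proof.* If $U=\emptyset$, take $\mathcal B=\emptyset$. Otherwise, condition throughout on $y(a)=\zeta$. Call $x\supseteq a$ *bad* if some $z^x\supseteq\zeta$ has $\Pr[\mathcal E\mid y(x)=z^x]<p/2$. Call a distribution on assignments *spread on $I$* if it extends each $c$ with domain contained in $I$ with probability at most $r^{-|c|}$.

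*Step 1: no distribution on bad assignments is spread on $U$.* Suppose that μ is one. Let $\pi=1/|\Sigma_U|$ and

$$W=\pi^{-1}\sum_x\mu(x)\prod_{v\in U}\mathbf 1[y_v(x_v)=z^x_v].$$

By Bayes' rule, $\mathbb E[W\mid\mathcal E]<1/2$. Jensen's inequality gives

$$
\mathbb E\exp(-4sW)\ge p\exp(-4s\,\mathbb E[W\mid\mathcal E])>\exp(-3s).\tag{2}
$$

We derive the opposite inequality. Fix a symbol $0_v$ in each alphabet, and let $\theta\ge0$. Consider one host vertex $(v,i)$ with $v\in U$, and fix all other labels. Then $W=A+B_{y_v(i)}$ for some nonnegative numbers $A$ and $B_\sigma$, $\sigma\in\Sigma_v$. Replacing every test on $y_v(i)$ by the test $y_v(i)=0_v$ changes $W$ to $A+\mathbf 1[y_v(i)=0_v]\sum_\sigma B_\sigma$. This does not decrease $\mathbb E\exp(-\theta W)$, because $1-\exp(-\theta B)$ is subadditive in $B\ge0$.

Doing this for every host vertex in turn gives $\mathbb E\exp(-\theta W)\le\psi(\theta)$, where

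$$
\psi(\theta)=\mathbb E\exp(-\theta W^*),\qquad W^*=\pi^{-1}\sum_x\mu(x)J_x,\qquad J_x=\prod_{v\in U}\mathbf 1[y_v(x_v)=0_v].
$$

We have $-\psi'(\theta)=\sum_x\mu(x)\,\mathbb E[\exp(-\theta W^*)\mid J_x=1]$. For fixed $x$, write $W^*=W_1+W_2$, where $W_1$ collects the terms $x'$ that agree with $x$ somewhere in $U$. Since μ is spread,

$$\mathbb E[W_1\mid J_x=1]\le\sum_{\emptyset\ne I\subseteq U}(q/r)^{|I|}\le\frac{2qk}r=\frac1{8s}.$$

Both $W_1$ and $W_2$ are increasing functions of independent bits. Also, $W_2$ is independent of $J_x$, and $W_2\le W^*$. Harris's inequality therefore gives

$$\mathbb E[\exp(-\theta W^*)\mid J_x=1]\ge\mathbb E[\exp(-\theta W_1)\mid J_x=1]\,\psi(\theta)\ge\Big(1-\frac\theta{8s}\Big)\psi(\theta).$$

So $(\ln\psi)'\le-1+\theta/(8s)$. Integrating gives $\psi(4s)\le\exp(-3s)$, which contradicts (2).

*Step 2: the cover.* Call $b$ with domain $I\subseteq U$ a *core* if some distribution on bad extensions of $b$ is spread on $U\setminus I$. Let $\mathcal B$ be the set of inclusion-minimal cores. By Step 1, its members are nonempty. For each bad $x$, the restriction $x|_U$ is a core, so $x$ extends a member of $\mathcal B$. This proves property 1.

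Let $\mathcal A$ be the set of minimal cores with domain $I$, and suppose $|\mathcal A|>r^{|I|}$. Choose an inclusion-maximal $c$ that is extended by at least $r^{-|c|}|\mathcal A|$ members of $\mathcal A$. Its domain is a proper subset of $I$. By maximality, a uniform member $b\supseteq c$ of $\mathcal A$ is spread on $I\setminus\operatorname{dom}c$. Draw such a $b$, and then draw $x$ from the distribution witnessing that $b$ is a core. The result is spread on $U\setminus\operatorname{dom}c$. Thus $c$ is a core, contradicting the minimality of the members of $\mathcal A$ that extend it.

Hence $|\mathcal A|\le r^{|I|}$ for every $I$, and $\sum_bR^{-|b|}\le(1+r/R)^k-1\le2kr/R$. ∎

## 4. Proof of Theorem 1

### The constraint system

Choose bits $c_v$ with odd sum. Let $\Sigma_v$ consist of the bit vectors indexed by the edges at $v$ whose parity is $c_v$. Two labels are compatible on $uv$ if they give $uv$ the same bit. Every labelling violates an odd number of edges, and $|\Sigma_v|\le q:=2^{d-1}$.

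Flipping two bits in one label toggles whether those two edges are violated, and affects no other edge. By chaining such flips, we can toggle any two edges touching a connected set $C$ while changing labels only in $C$. In particular, some labelling violates exactly one edge. We also obtain:

> **(∗)** Suppose $z$ violates exactly one edge, and this edge touches the connected set $C$. By changing labels only in $C$, we can make any chosen edge touching $C$ the only violated edge.

Put $\lambda=\lambda_\Delta(H)$, $s=\Delta+\ln D$ and $r=16qks$. Then $R=2kr(\Delta+1)$. We may assume $n\ge R$, since otherwise the theorem is trivial.

### A walk for each detected copy

Fix $x$ such that the formula accepts $H_x$. We walk down from the root. On arrival at a gate $g$, having passed $t$ ∧ gates, we hold:

- a partial assignment $a\subseteq x$ with domain $Q$, where $|Q|<\lambda$;
- a nonempty connected set $C\subseteq V\setminus Q$;
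- a labelling $z$ that violates exactly one edge, and that edge touches $C$.

We maintain three invariants.

- **(I1)** The gate $g$ accepts $H_x$.
- **(I2)** $\Pr[g=0\mid y(x)=\xi]\ge2^{-t}D_g/D$ for every $\xi\in\Sigma_V$ extending $z|_Q$.
- **(I3)** $|Q|+\Lambda_{\Delta-t}(C)\ge\lambda$.

Start with $Q=\emptyset$, $C=V$ and a fixed $z$ violating one edge. The invariants hold by soundness and Lemma 5.

**At an ∨ gate,** move to a child that accepts $H_x$. This child rejects whenever $g$ does, and its formal degree is at most $D_g$. So the invariants persist.

**At an ∧ gate,** we have $t<\Delta$. Set $a'=a$ and perform the following steps, where $Q'$ denotes the current domain of $a'$. Every choice takes the first valid option in a fixed order.

1. If $|Q'|\ge\lambda$, end the walk.

2. Apply (1) with $B=Q'\cap C$. Since $|Q|+|B|\le|Q'|<\lambda$, (I3) shows that $H[C\setminus Q']$ has a component $C'$ with
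$$|Q'|+\Lambda_{\Delta-t-1}(C')\ge\lambda.$$
By (∗), choose $z'$ that agrees with $z$ outside $C$ and whose only violated edge touches $C'$. Put $\zeta=z'|_{Q'}$.

3. Since ζ extends $z|_Q$, averaging (I2) gives $\Pr[g=0\mid y(a')=\zeta]\ge2^{-t}D_g/D$. The formal degrees of the children sum to $D_g$. By the union bound, we can choose a child $h$ with
$$\Pr[h=0\mid y(a')=\zeta]\ge2^{-t}D_h/D\ge\exp(-s).$$

4. Let $\mathcal B$ be given by Lemma 6 for $a'$, ζ and the event $h=0$. If $x$ extends some $b\in\mathcal B$, **add** $b$ to $a'$ and return to step 1. Otherwise, **advance** to $h$ with $(a',C',z')$.

Each addition enlarges $a'$, so the loop ends. After an advance, (I1) holds because $g$ is an ∧ gate, (I2) holds by Lemma 6, and (I3) holds by step 2.

**At a leaf,** the walk ends. By (I1), the leaf's variable is the edge of $H_x$ over some $e\in E$. By (I2), every labelling extending $z|_Q$ violates $e$. By (∗), no edge other than $e$ touches $C$. Since $H$ is connected and $k\ge3$, the set $C$ is a single pendant end of $e$. Now (I3) gives $|Q|=\lambda-1$. Thus $a$ and the leaf together determine λ coordinates of $x$.

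### Counting the walks

Assign each detected $x$ to a leaf at or below the last gate of its walk. The *record* of $x$ is its sequence of moves "add $b$" and "advance".

Fix a leaf ℓ. All walks assigned to ℓ follow the unique path from the root to ℓ. The choices of $C'$, $z'$, $h$ and $\mathcal B$ use $x$ only through the state and $a'$. So, for these walks, a prefix of the record determines whether the record is complete and, if it is not, the next family $\mathcal B$. The distinct records are therefore leaves of a tree of moves.

Give "add $b$" weight $R^{-|b|}$, and give "advance" weight $\Delta/(\Delta+1)$. By Lemma 6, the weights of the moves at any node sum to at most 1. Hence the products of the weights along the distinct records sum to at most 1. Each record has at most Δ advances. Writing $a^*$ for the union of the assignments added in a record, we get

$$\sum_{\text{records assigned to }\ell}R^{-|a^*|}\le(1+1/\Delta)^\Delta<3.$$

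If a walk ends in step 1, then $|a^*|\ge\lambda$, and at most an $n^{-|a^*|}$ fraction of all $x$ have its record. If it ends at ℓ, then $|a^*|=\lambda-1$, and at most an $n^{-\lambda}$ fraction have this record and this leaf. In both cases the fraction is at most $R^{-|a^*|}(R/n)^\lambda$.

Summing over records and leaves gives $\delta\le3L(R/n)^\lambda$. ∎

## 5. Proof of Theorem 2

Put $\tau=\mathrm{td}(H)\ge2$. We construct an unsatisfiable system with a signed distribution that looks satisfying on every set of fewer than τ vertices.

**Lemma 7.** There are an unsatisfiable constraint system on $H$ and a function $\rho:\Sigma_V\to\mathbb R$ such that, for uniform $z\in\Sigma_V$:

1. $\mathbb E\rho(z)=1$.
2. If $|Q|<\tau$ and $\zeta\in\Sigma_Q$ violates an edge inside $Q$, then $\mathbb E[\rho(z)\mid z|_Q=\zeta]=0$.

*Proof.* **The system.** Cut the simplex $\{\alpha\in\mathbb R_{\ge0}^V:\sum_v\alpha_v=1\}$ by all hyperplanes

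$$\alpha_w=2^j\alpha_u\qquad(u\ne w,\ 1\le j\le k).$$

Let $T$ be the barycentric subdivision of the resulting cell complex. It triangulates every face of the simplex. No simplex of $T$ has points strictly on both sides of one of these hyperplanes.

Let $\Sigma_v$ be the set of vertices α of $T$ with $\alpha_v>0$ and $|\operatorname{supp}\alpha|<\tau$. It contains the corner of the simplex at $v$, so it is nonempty. On every edge of $H$, declare two labels compatible if they lie in a common simplex of $T$. In particular, equal labels are compatible.

**Unsatisfiability.** Suppose $(\alpha^v)_{v\in V}$ violates no edge.

*Claim.* If $F\subseteq V$ and $C\subseteq V\setminus F$ is nonempty and connected, then some $u\notin F$ lies in the support of $\alpha^v$ for every $v\in C$.

To prove the claim, pick $v_0\in C$ and choose $u\notin F$ maximising $\alpha^{v_0}_u$. We show that every $v$ at distance $j$ from $v_0$ in $H[C]$ satisfies

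$$\alpha^v_w\le2^j\alpha^v_u\quad\text{for all }w\notin F.\tag{3}$$

This holds for $j=0$. Whenever (3) holds, taking $w=v$ shows $\alpha^v_u>0$. Then $\alpha^v_w<2^{j+1}\alpha^v_u$ for all $w\notin F$. The label of a neighbour of $v$ shares a simplex with $\alpha^v$, so it satisfies the corresponding weak inequalities. This proves (3) by induction, and the claim follows.

Next, suppose in addition that $F\subseteq\operatorname{supp}\alpha^v$ for every $v\in C$. We show by downward induction on $|F|$ that

$$\mathrm{td}(H[C])\le\tau-1-|F|.$$

Take $u$ from the claim. All these supports contain $F\cup\{u\}$, so $|F|+1\le\tau-1$. By induction, every component of $H[C\setminus\{u\}]$ has treedepth at most $\tau-2-|F|$. Restoring one vertex raises treedepth by at most one, which gives the inequality.

For $F=\emptyset$ and $C=V$ it says $\tau\le\tau-1$. So the system is unsatisfiable.

**Consistent signed measures.** We use augmented simplicial chains with real coefficients. Let $K$ be the complex whose vertices are the pairs $(v,\alpha)$ with $\alpha\in\Sigma_v$; call $v$ the *colour*. A set of pairs is a simplex of $K$ if its colours are distinct and its points lie in a common simplex of $T$.

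For $\sigma\in T$, let $S(\sigma)$ be the union of the supports of its vertices. Let $T'$ be the subcomplex of simplices with $|S(\sigma)|<\tau$. For nonempty $\sigma\in T'$, let $K(\sigma)\subseteq K$ be the join, over $v\in S(\sigma)$, of the nonempty discrete sets

$$\{(v,\alpha):\alpha\text{ is a vertex of }\sigma,\ \alpha_v>0\}.$$

A join of $m$ nonempty discrete sets has zero reduced homology in degrees at most $m-2$. Also, $\dim\sigma\le|S(\sigma)|-1$, and $K(\sigma')\subseteq K(\sigma)$ for every face $\sigma'$ of σ.

Define a chain map φ from $T'$ to $K$ by induction on dimension, with $\varphi(\sigma)$ supported in $K(\sigma)$. Send the empty simplex to itself. For nonempty σ, the chain $\varphi(\partial\sigma)$ is a reduced cycle in $K(\sigma)$ of degree at most $|S(\sigma)|-2$. It is therefore the boundary of a chain in $K(\sigma)$, which we take as $\varphi(\sigma)$.

Order $V$. For $Q=\{v_0<\dots<v_j\}$ with $|Q|<\tau$, let $[Q]$ be the oriented face spanned by $Q$, written as the sum of its coherently oriented $j$-simplices in $T'$. Then

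$$\partial\varphi([Q])=\sum_i(-1)^i\varphi([Q\setminus\{v_i\}]).\tag{4}$$

Each simplex in $\varphi([Q])$ has $|Q|$ distinct colours, all in $Q$. Orient it in colour order. The coefficients of $\varphi([Q])$ then form a signed measure $m_Q$ on $\Sigma_Q$, supported on labellings that violate no edge inside $Q$.

Compare the terms of (4) that omit the colour $v_i$. They show that summing $m_Q$ over the coordinate $v_i$ gives $m_{Q\setminus\{v_i\}}$. Also $m_\emptyset=1$.

**The function ρ.** For $|J|<\tau$, put $\rho_J(z)=|\Sigma_J|\,m_J(z|_J)$. Consistency of the measures gives $\mathbb E[\rho_J\mid z|_Q]=\rho_{J\cap Q}$. Define

$$\rho=\sum_{|I|<\tau}\ \sum_{J\subseteq I}(-1)^{|I\setminus J|}\rho_J.$$

Take the conditional expectation given $z|_Q$, where $|Q|<\tau$. The inner sum cancels unless $I\subseteq Q$. By Möbius inversion, the remaining terms sum to $\rho_Q$. Both properties follow. ∎

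### Counting by orthogonality

Use the system of Lemma 7, and write $\langle f,f'\rangle=\mathbb E_y[ff']$. For $e\in E$ and $x\in[n]^V$, define

$$f_{e,x}(y)=\rho(y(x))\,\mathbf 1[y(x)\text{ violates }e].$$

Fix a leaf ℓ, whose variable lies over the pattern edge $e=e(\ell)$. Let $X_\ell$ be the set of $x$ for which this variable is an edge of $H_x$. If $x,x'\in X_\ell$ agree exactly on $Q$, then $Q$ contains both ends of $e$. The labellings $y(x)$ and $y(x')$ coincide on $Q$ and are otherwise independent. Hence

$$\langle f_{e,x},f_{e,x'}\rangle=\mathbb E_z\Big[\mathbf 1[z\text{ violates }e]\,\big(\mathbb E[\rho\mid z|_Q]\big)^2\Big].$$

This is zero if $|Q|<\tau$, and it always lies in $[0,\mathbb E\rho^2]$. At most $\binom k\tau n^{k-\tau}$ assignments agree with a given $x$ in at least τ places.

So the Gram matrix of $(f_{e,x})_{x\in X_\ell}$ is nonnegative and has row sums at most $Mn^{k-\tau}$, where $M=\binom k\tau\mathbb E\rho^2$. Its largest eigenvalue obeys the same bound. Thus every event $Y$ satisfies

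$$\sum_{x\in X_\ell}\langle\mathbf 1_Y,f_{e(\ell),x}\rangle^2\le Mn^{k-\tau}\Pr[Y].\tag{5}$$

Assign an event $Y_g$ to each gate, from the top down. At the root it is the whole space. The children of an ∨ gate inherit its event. At an ∧ gate, partition the event according to the first child that rejects $G_y$. By soundness and induction, $g$ rejects $G_y$ throughout $Y_g$. These events do not depend on $x$.

For each detected $x$, choose an accepting subtree by keeping all children at ∧ gates and one accepting child at ∨ gates. Let $P_x$ be the set of its leaves ℓ with $Y_\ell\ne\emptyset$. The events $Y_\ell$, $\ell\in P_x$, partition the space. For each such leaf we have $x\in X_\ell$, and $y(x)$ violates $e(\ell)$ throughout $Y_\ell$. Therefore

$$1=\mathbb E\rho(y(x))=\sum_{\ell\in P_x}\langle\mathbf 1_{Y_\ell},f_{e(\ell),x}\rangle.$$

Since $\sum_{\ell\in P_x}\Pr[Y_\ell]=1$, Cauchy–Schwarz gives

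$$1\le\sum_{\ell\in P_x}\frac{\langle\mathbf 1_{Y_\ell},f_{e(\ell),x}\rangle^2}{\Pr[Y_\ell]}.$$

Sum over the $\delta n^k$ detected assignments and apply (5) at each leaf. We get $\delta n^k\le LMn^{k-\tau}$, which is the theorem with $c_H=1/M$. Lemma 5 with $\Delta=\tau$ gives the matching upper bound. ∎

## 6. Proof of Theorem 3

A cycle has no pendant vertices. So in a tree of BET-depth at most 2, each component left after deleting the root bag lies in a single bag. If the root bag has $b$ vertices, there are at most $b$ components, and the cost is at least

$$b+\frac{t^2+1-b}{b}>2t-1.$$

Now choose vertices $v_1,\dots,v_t$ around the cycle. Let each *short arc*, from $v_i$ to $v_{i+1}$, have $t-1$ inner vertices. The remaining *long arc*, from $v_t$ to $v_1$, has $t$ inner vertices. The root bag $\{v_1,\dots,v_t\}$ gives cost $2t$. Hence $\lambda_2(H)=2t$.

Once its two ends are fixed in the host graph, a short arc is detected by a DNF of size $O(n^{t-1})$. The long arc is detected by a DNF of size $O(n^t)$.

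For large $n$, partition $[n]$ into $\lceil n/\beta\rceil$ blocks of size at most $\beta=\lfloor(\log_2n)/(2t)\rfloor$. The top ∨ gate chooses exact values for $v_1$ and $v_t$, but only a block for each of $v_2,\dots,v_{t-1}$. There are $O(n^t/\beta^{t-2})$ choices.

For one choice, form a directed layered graph with $t$ layers. The layers are the chosen value of $v_1$ (the source), the $t-2$ blocks, and the chosen value of $v_t$ (the sink). A link between consecutive layers is present when the corresponding short-arc DNF is true.

A source-to-sink path exists exactly when every source–sink cut is crossed by a present forward link. There are at most $2^{\beta(t-2)}\le\sqrt n$ cuts. The condition for one cut is an ∨ of $O(\beta^2)$ short-arc DNFs, so it is itself a DNF.

Take a single ∧ of all the cut conditions and the long-arc DNF. This subformula has ∧-depth 2 and size $O(\sqrt n\,\beta^2n^{t-1}+n^t)=O(n^t)$. The ∨ over all choices computes $\mathsf{SUB}_{H,n}$ and has size $O(n^{2t}/\beta^{t-2})$. ∎

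## 7. Proof of Theorem 4

Put $w=w_\Delta(H)$.

**The system.** Consider all sequences $\sigma=(Q_1,\dots,Q_t)$ with $1\le t\le\Delta$, $Q_i\subseteq V$ and $|Q_i|<w$. Under extension they form a forest with Δ levels. Put $Q_0=\emptyset$.

Define a labelling $z^\sigma$ of $Q_t$ by keeping the parent's labels on $Q_t\cap Q_{t-1}$ and creating fresh labels elsewhere. Call these the *main* labels. For every edge $uv$ inside $Q_t$, declare $(z^\sigma_u,z^\sigma_v)$ compatible.

Next add *auxiliary* labels. For each main label of $v$ and each edge $uv$, add a fresh label of $u$ compatible only with it. For each edge, also add a fresh compatible pair of labels. As a result:

> **(∗∗)** For every edge $e$, each $z^\sigma$, and also the empty labelling, has an extension that does not violate $e$.

The system is unsatisfiable. Indeed, an auxiliary label belongs to just one compatible pair, so a satisfying labelling $z$ must use main labels on all of $H^\circ$. Give σ the bag $\{v\in Q_t\cap V(H^\circ):z^\sigma_v=z_v\}$. Each vertex of $H^\circ$ occupies a nonempty connected set of nodes, and each edge of $H^\circ$ lies in a bag. Since $H^\circ$ is connected, all nonempty bags lie in one tree. This is a tree decomposition with at most Δ levels and bags smaller than $w$, a contradiction.

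Let $N=|\Sigma_V|$, which depends only on $H$ and Δ. Put

$$s=1+\Delta\ln(2N)+\ln D,\qquad r=16Nks,\qquad R=2krN.$$

Then $R=O(\log2D)$. We show that the circuit has at least $\delta(n/R)^w$ ∧ gates. A sound circuit with $\delta>0$ has at least one ∧ gate, so we may assume $n\ge R$.

**A small assignment for each gate.** For each ∧ gate $g$, partial assignment $a$ and $\zeta\in\Sigma_{\operatorname{dom}a}$, select a child $h$ maximising $\Pr[h=0\mid y(a)=\zeta]/D_h$. If $\Pr[h=0\mid y(a)=\zeta]\ge\exp(-s)$, take the family from Lemma 6 for this event, with $q=N$. Otherwise take the empty family. Let $\mathcal B(g,a)$ be the union of these families over ζ. Then

$$\sum_{b\in\mathcal B(g,a)}R^{-|b|}\le1.$$

Given $g$ and $x$, start with $a=\emptyset$. While $|a|<w$ and $x$ extends a member of $\mathcal B(g,a)$, add the first such member to $a$. Call the result $a_g$.

As in Section 4, the weights $R^{-|a_g|}$ of the distinct complete records sum to at most 1. So $|a_g|\ge w$ for at most an $(R/n)^w$ fraction of all $x$. If there are fewer than $\delta(n/R)^w$ ∧ gates, then some detected $x$ has $|a_g|<w$ at every ∧ gate. Fix such an $x$.

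**The contradiction.** Walk down through gates that accept $H_x$. Let σ list the domains of the assignments $a_g$ at the $t$ ∧ gates already passed. At the current gate $g$, we maintain

$$\Pr[g=0\mid y(x)=\xi]\ge(2N)^{-t}D_g/D\quad\text{for all }\xi\supseteq z^\sigma.\tag{6}$$

At the output, $z^\sigma$ is empty and (6) holds by soundness. At an ∨ gate, any accepting child preserves (6).

At an ∧ gate, append $\operatorname{dom}a_g$ to σ to obtain $\sigma'$. The labellings $z^\sigma$ and $z^{\sigma'}$ have a common extension ξ. Given $y(a_g)=z^{\sigma'}$, the event $y(x)=\xi$ has probability at least $1/N$. By (6) and the union bound, the child $h$ selected for $(g,a_g,z^{\sigma'})$ satisfies

$$\Pr[h=0\mid y(a_g)=z^{\sigma'}]\ge N^{-1}(2N)^{-t}D_h/D\ge\exp(-s).$$

Since $x$ extends no member of $\mathcal B(g,a_g)$, Lemma 6 gives (6) for $h$, $\sigma'$ and $t+1$.

The walk reaches an input that is the edge of $H_x$ over some $e\in E$. There, (6) says that every extension of $z^\sigma$ violates $e$. This contradicts (∗∗). ∎

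## 8. Consequences

**Corollary 8 (arithmetic formulas).** Fix $H$ and Δ. Let $P$ be a polynomial with nonnegative coefficients in which every monomial contains all the variables of some $H_x$. Suppose that, for a fraction $\delta>0$ of all $x$, some monomial of $P$ uses exactly the variables of $H_x$. Then every monotone arithmetic formula of product depth at most Δ for $P$ has size

$$\Omega\Big(\delta\,\big(n/\log(2\deg P)\big)^{\lambda_\Delta(H)}\Big).$$

For $P=\mathsf{ColIso}_{H,n}$, this is the bound $\Omega(n^{\lambda_\Delta(H)})$ of [1].

*Proof.* Delete the subformulas that compute zero. Since there is no cancellation, the formal degree, with constants given degree 0, is now $\deg P$. Replace $+$ by ∨, × by ∧ and positive constants by true, and then eliminate the constants. The result is sound, has detection rate at least δ, and has $D\le\deg P$. Its size has not increased and its ∧-depth is at most Δ. Apply Theorem 1. ∎

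**Corollary 9 (growing patterns).** Let $L^*$ be the least size of a monotone Boolean formula of ∧-depth at most Δ for $\mathsf{SUB}_{H,n}$.

1. If $2^d$, $k$ and Δ are all $n^{o(1)}$, then $L^*=n^{(1\pm o(1))\lambda_\Delta(H)}$.
2. If $H$ is a path with $2\le m\le n^{1/4}$ edges and $\Delta\le\log_2m$, then $L^*=n^{\Theta(\Delta m^{1/\Delta})}$.

*Proof.* By Lemma 5, $L^*\le|E|\,n^{\lambda_\Delta(H)}$. So an optimal formula has $\ln D=O(k\log n)$. In Theorem 1 we then have $R=n^{o(1)}$ in the first case, which proves it. In the second case $R=O(n^{3/4}\log^2n)$. Since $m^{1/\Delta}\ge2$, it remains to show

$$\Delta(m^{1/\Delta}-1)\le\lambda_\Delta(H)\le\Delta(\lceil m^{1/\Delta}\rceil-1)+1.$$

For the upper bound, cut each segment into at most $\lceil m^{1/\Delta}\rceil$ nearly equal segments at each level of (1). After Δ levels, only the two pendant vertices remain.

For the lower bound, a set $B\subseteq C$ cuts the edges touching the subpath $C$ into at most $|B|+1$ segments. Each segment is a single edge or the set of edges touching a component of $H[C\setminus B]$. Follow a longest segment through an optimal recursion. This gives integers $b_1,\dots,b_\Delta\ge0$ with $\sum b_i\le\lambda_\Delta(H)$ and $\prod(b_i+1)\ge m$. The AM–GM inequality finishes the proof. ∎
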